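\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\title{K\"ahler quotients of quaternionic K\"ahler manifolds:\\ a criterion and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cort\'es, Louis, Smyth and Triendl obtained K\"ahler manifolds as quotients $N/A$, where $N$ is a submanifold of a quaternionic K\"ahler manifold and $A$ is a two-dimensional Abelian group of isometries subject to a condition on its moment maps. We show that neither this condition nor commutativity is needed: it suffices that the group preserves an almost complex submanifold and that its orbits are complex curves. For groups of any dimension we give a necessary and sufficient criterion. For two commuting Killing fields we construct the largest possible $N$ from a complex analytic subset of the twistor space, and we classify the quotients of maximal dimension. Finally, we prove that a K\"ahler manifold of positive dimension arises from the original construction if and only if it is real-analytic and has a global K\"ahler potential with bounded gradient.
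\end{abstract}

\section*{Introduction}

The reduction of Galicki and Lawson \cite{GL} takes place on the zero set of the quaternionic moment map, and its result is again quaternionic K\"ahler. Motivated by partial supersymmetry breaking, Cort\'es, Louis, Smyth and Triendl \cite{CLST} found a reduction whose result is K\"ahler. Let $(M,g,Q)$ be a quaternionic K\"ahler manifold of dimension $4n$ and reduced scalar curvature $\nu\neq0$. Let $\xi_1,\xi_2$ be Killing fields with moment maps $P_1,P_2$, and let $N\subset M$ be a submanifold. We call $(N,\xi_1,\xi_2)$ \emph{admissible} if, along $N$,
\begin{enumerate}
\item[(i)] $\xi_1$ and $\xi_2$ are tangent to $N$, commute and have the same nonzero length;
\item[(ii)] $P_1P_2$ lies in $Q$ and preserves $TN$, and $P_1P_2\xi_1=f\xi_2$ with $f$ nowhere zero.
\end{enumerate}
The main theorem of \cite{CLST} says that the foliation of $N$ spanned by $\xi_1,\xi_2$ is then transversally K\"ahler. If the two fields generate a free and proper action of a two-dimensional Abelian group $A$, one obtains a K\"ahler manifold $M'=N/A$, which we call an \emph{admissible quotient}.

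In this paper we ask which of these assumptions are necessary, how $N$ can be found, and which K\"ahler manifolds occur. Our first result removes the condition on the moment maps and the commutativity, see Theorem \ref{th:curves} and Corollary \ref{cor:two}.

\begin{Th}\label{th:A}
Let $N\subset M$ be a submanifold which is almost complex with respect to a section $I$ of $Q|_N$. Let $G$ be a connected Lie group of isometries which preserves $N$ and $I$ and acts freely and properly on $N$, with complex orbits of positive dimension. If $\dim G=2$, or if $G$ is Abelian, then $N/G$ is K\"ahler.
\end{Th}

For an arbitrary group, whose orbits need not be complex, Theorem \ref{th:crit} gives a necessary and sufficient condition. It holds, for instance, when the moment map has rank two and the normal to its image preserves the horizontal distribution.

In \cite{CLST} the submanifold $N$ is constructed for hyperbolic four-space and for the image of the c-map, and its determination in general is described as difficult. Theorems \ref{th:locus} and \ref{th:max} give the following answer.

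\begin{Th}\label{th:B}
Two commuting Killing fields on $M$ determine a closed, possibly empty, subset $\cV\subset M$ which is the injective image of a complex analytic subset of the twistor space. Its strata are admissible, and it contains every admissible $N$ of dimension greater than two. The maximal dimension $\dim M'=4n-2$ occurs precisely for the metrics which are locally homothetic to the bundle metric \eqref{eq:model} over a hyper-K\"ahler manifold.
\end{Th}

Our last result is a converse to the construction, see Proposition \ref{pr:pot} and Theorems \ref{th:global} and \ref{th:local}. By a \emph{potential} of a K\"ahler structure $(h,J)$ we mean a real function $K$ with $h(J\cdot,\cdot)=dd^cK$, where $d^cK=-dK\circ J$.

\begin{Th}\label{th:C}
A K\"ahler manifold $Y$ of complex dimension $m\ge1$ is isomorphic to an admissible quotient if and only if it is real-analytic and has a global potential $K$ with bounded gradient. More precisely, $Y$ can arise from a manifold of reduced scalar curvature $\nu$ only if $\nu<0$ and some potential satisfies $|dK|^2\le1/|\nu|$. If $Y$ is real-analytic, $\nu<0$ and $|dK|^2<1/|\nu|$ everywhere, then it does arise, with $\dim M=4m+4$. Locally, every real-analytic K\"ahler manifold is even the quotient of the entire set $\cV$.
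\end{Th}

Let us describe the closest earlier work. The equations defining $\cV$ are the supersymmetry conditions of Louis, Smyth and Triendl \cite{LST}, who also discuss the K\"ahler form and potential of the quotient and note the bound $4n-2$. The case $n=1$ is analysed in \cite{ADPS}. Lemma \ref{le:nij} is essentially due to Alekseevsky and Marchiafava \cite{AM}, and Lemma \ref{le:mom} extends a computation of \cite{CLST}. The metrics \eqref{eq:model} and their K\"ahler--Einstein quotients were found by Gibbons, L\"u, Pope and Stelle \cite{GLPS} over tori and by Fowdar \cite{Fo} in general. What we add is that there are no other examples of maximal dimension. The converse uses the metrics of Feix and Kaledin \cite{Fe,Ka} and LeBrun's inverse twistor construction \cite{Le}. The twistor space in Section \ref{sec:local} is a deformation of one of the type studied in \cite{BC,Bo}, written with a generating function as in \cite{APSV}.

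Three points remain open. We do not know whether the criterion of Theorem \ref{th:crit} is automatic for non-Abelian groups with complex orbits of dimension greater than two. For a fixed $\nu$ we do not decide which $Y$ occur in the borderline case, where $|dK|^2$ attains the value $1/|\nu|$. Finally, the manifolds $M$ in Theorem \ref{th:C} are not claimed to be complete.

\section{Basic facts about quaternionic K\"ahler manifolds}

We use the conventions of \cite{CLST}, see also \cite{ACDV}. Throughout, $\nu=\mathrm{scal}/(4n(n+2))$ is nonzero, and for $n=1$ the metric is self-dual and Einstein. Let $(J_1,J_2,J_3=J_1J_2)$ be a local orthonormal frame of $Q$ and put $\varphi_\alpha=g(\cdot,J_\alpha\cdot)$. For cyclic $(\alpha,\beta,\gamma)$ we have
\begin{equation}\label{eq:str}
\nabla J_\alpha=\omega_\gamma\otimes J_\beta-\omega_\beta\otimes J_\gamma,\qquad
\nu\varphi_\alpha=d\omega_\alpha+\omega_\beta\wedge\omega_\gamma .
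\end{equation}
The moment map of a Killing field $\xi$ is the $Q$-component $P_\xi$ of $\nabla\xi$. It satisfies
\begin{equation}\label{eq:dP}
\nabla P_\xi=\frac{\nu}{2}\sum\varphi_\alpha(\cdot,\xi)\otimes J_\alpha .
\end{equation}
For a section $S$ of $Q$ one has $\cL_\xi S=\nabla_\xi S-[P_\xi,S]$. Since $\cL_\xi P_\eta=P_{[\xi,\eta]}$, this gives
\begin{equation}\label{eq:equiv}
P_{[\xi,\eta]}=\frac{\nu}{2}\sum\varphi_\alpha(\xi,\eta)J_\alpha-[P_\xi,P_\eta].
\end{equation}

The twistor space $Z$ is the unit sphere bundle of $Q$. At $I\in Z_p$ its complex structure $\cJ$ acts as $I$ on the horizontal space, and by left multiplication with $I$ on the vertical space $I^\perp\subset Q_p$. It is integrable, and the horizontal distribution is a holomorphic contact structure \cite{Sa}. A Killing field $\xi$ lifts to a real holomorphic contact field $\hat\xi$ with horizontal part $\xi$ and vertical part $[P_\xi,I]$.

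Now let $N\subset M$ be a submanifold and $I$ a unit section of $Q|_N$. If $I$ preserves $TN$, we call $(N,I)$ an \emph{almost complex submanifold}. Along $N$ we always choose the frame so that $J_3=I$, and we regard the following as forms on $N$:
\[
\theta=\omega_1+i\omega_2,\qquad \sigma=\varphi_1+i\varphi_2,\qquad
\Omega=d\omega_3=\nu\varphi_3-\omega_1\wedge\omega_2=\nu\varphi_3-\tfrac i2\theta\wedge\bar\theta .
\]
Then $\nabla I=\omega_2\otimes J_1-\omega_1\otimes J_2$. On an almost complex submanifold, $\sigma$ has type $(2,0)$.

\begin{Lem}\label{le:nij}
Let $(N,I)$ be an almost complex submanifold. For sections $\bar X,\bar Y$ of $T^{0,1}N$,
\begin{equation}\label{eq:nij}
[\bar X,\bar Y]^{1,0}=\tfrac12J_1\bigl(\theta(\bar X)\bar Y-\theta(\bar Y)\bar X\bigr).
\end{equation}
If $\theta$ has type $(1,0)$, then $I$ is integrable and $I:N\to Z$ is a holomorphic immersion.
\end{Lem}

\pf Since $J_2\bar Y=iJ_1\bar Y$, we have $(\nabla_UI)\bar Y=-i\theta(U)J_1\bar Y$. Differentiating $(I+i)\bar Y=0$ gives $(\nabla_U\bar Y)^{1,0}=\frac12\theta(U)J_1\bar Y$, which implies \eqref{eq:nij}. The form $\theta$ has type $(1,0)$ exactly when $\nabla_{IX}I=I\nabla_XI$ for all $X\in TN$. This is the condition that $I:N\to Z$ be holomorphic. \qed

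\begin{Lem}\label{le:mom}
Let $\xi$ be a Killing field tangent to $N$ with $\cL_\xi I=0$, and put $\mu_\xi=\langle P_\xi,I\rangle$. Then on $N$
\begin{align}
P_\xi&=\tfrac12\bigl(\omega_1(\xi)J_1+\omega_2(\xi)J_2\bigr)+\mu_\xi I,\label{eq:P}\\
2\,d\mu_\xi&=\Omega(\cdot,\xi),\label{eq:mu}\\
d(\theta(\xi))+i\theta(\xi)\,\omega_3&=2i\mu_\xi\theta+\nu\sigma(\cdot,\xi).\label{eq:s}
\end{align}
\end{Lem}

\pf The first formula is the equation $\nabla_\xi I=[P_\xi,I]$. Insert it into \eqref{eq:dP} and use \eqref{eq:str}. The $J_3$-component is \eqref{eq:mu}, and the $J_1$-component plus $i$ times the $J_2$-component is \eqref{eq:s}. \qed

\section{The general quotient construction}

\begin{Def}
\emph{Reduction data} consist of a submanifold $N\subset M$, a unit section $I$ of $Q|_N$ and a Lie algebra $\fg$ of Killing fields of $M$ with the following properties. The fields in $\fg$ are tangent to $N$, preserve $I$ and span a distribution $\cD\subset TN$ of constant rank. The orthogonal complement $\cH$ of $\cD$ in $TN$ is $I$-invariant.
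\end{Def}

The distribution $\cD$ is integrable. Let $M'$ be a local leaf space, or the quotient $N/G$ if $\fg|_N$ generates a free and proper action of a connected group $G$. We call the horizontal lift $X\in\Gamma(\cH)$ of a vector field $X'$ on $M'$ \emph{basic}. For $\xi\in\fg$ the bracket $[\xi,X]$ lies in $\cD$ because $X$ is projectable, and in $\cH$ because $\xi$ preserves $\cH$. Hence
\begin{equation}\label{eq:basic}
[\xi,X]=0 .
\end{equation}
It follows that $g|_\cH$ and $I|_\cH$ descend to an almost Hermitian structure $(h,J)$ on $M'$.

\begin{Th}\label{th:crit}
Let $(N,I,\fg)$ be reduction data.
\begin{enumerate}
\item[(a)] The structure $(h,J)$ is K\"ahler if and only if at every point $\theta|_\cH=0$ or $J_1\cH\perp\cH$. The second alternative is possible only if $\dim M'\le2n$.
\item[(b)] At a point where $I$ and the $P_\xi$, $\xi\in\fg$, span $Q$, the condition $\theta|_\cH=0$ is equivalent to $d\mu_\xi|_\cH=0$ for all $\xi\in\fg$.
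\end{enumerate}
\end{Th}

\pf (a) The projection to $M'$ is a Riemannian submersion. So, for basic $X,Y$, the $\cH$-component of $\nabla_XY$ is the lift of $\nabla^h_{X'}Y'$. As $I$ preserves $\cH$ and its orthogonal complement in $TM|_N$, the lift of $(\nabla^h_{X'}J)Y'$ is the $\cH$-component of
\[
(\nabla_XI)Y=\bigl(\omega_2(X)J_1-\omega_1(X)J_2\bigr)Y .
\]
Thus $J$ is parallel if and only if, whenever $\theta(X)\neq0$, the nonzero element $S=\nabla_XI$ of $I^\perp$ maps $\cH$ into $\cH^\perp$. If $S$ does so, then so does $IS$, and these two elements span $I^\perp$. This proves (a).

(b) For $X\in\cH$ we have $\varphi_3(X,\xi)=-g(IX,\xi)=0$. Hence \eqref{eq:mu} reads
\[
2\,d\mu_\xi(X)=\omega_1(\xi)\omega_2(X)-\omega_2(\xi)\omega_1(X).
\]
By \eqref{eq:P} and the assumption, the vectors $(\omega_1(\xi),\omega_2(\xi))$ span $\bR^2$. \qed

\begin{Cor}\label{cor:rank}
Let $\fg$ be any Lie algebra of Killing fields tangent to $N$, with orbits of constant dimension in $N$. Suppose that $P:\fg\to Q_p$ has rank two for all $p\in N$, and let $I$ be a unit section orthogonal to its image. If $I\cH=\cH$, then $M'$ is K\"ahler.
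\end{Cor}

\pf The section $\cL_\xi I$ is orthogonal to $I$, and $\langle\cL_\xi I,P_\eta\rangle=-\langle I,P_{[\xi,\eta]}\rangle=0$. So $\cL_\xi I=0$, and Theorem \ref{th:crit} applies with $\mu=0$. \qed

When the orbits are complex curves, the criterion holds without any assumption on the moment map.

\begin{Th}\label{th:curves}
Let $(N,I)$ be an almost complex submanifold and $\fg$ a Lie algebra of Killing fields which are tangent to $N$, preserve $I$ and span an $I$-invariant distribution $\cD$ of constant positive rank. Suppose that $\cD$ has rank two, which is automatic if $\fg$ is Abelian. Then $M'$ is K\"ahler. If $\dim N\ge6$, then moreover $I$ is integrable and $\theta|_\cH=0$.
\end{Th}

\pf If $\fg$ is Abelian, then $\Omega(\xi,\eta)=2\,d\mu_\eta(\xi)=2\mu_{[\xi,\eta]}=0$. So $\omega_1\wedge\omega_2$ equals the nondegenerate form $\nu\varphi_3$ on $\cD$, and the rank is two. Every almost Hermitian surface is K\"ahler, so we may assume $\dim\cH\ge4$. We work near a point at which $\xi_1,\xi_2\in\fg$ span $\cD$, and put $V=\xi_1^{1,0}$.

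We first show that $\theta$ has type $(1,0)$. For a basic section $\bar Y$ of $\cH^{0,1}$ the bracket $[\bar V,\bar Y]$ lies in $\cD\otimes\bC$. By \eqref{eq:nij},
\[
J_1\bigl(\theta(\bar V)\bar Y-\theta(\bar Y)\bar V\bigr)\in\bC V\qquad\text{for all }\bar Y\in\cH^{0,1}.
\]
If $\theta(\bar V)\ne0$, the left-hand side is an injective linear function of $\bar Y$. This is impossible, since $\dim_\bC\cH^{0,1}\ge2$. Hence $\theta(\bar V)=0$. Moreover $J_1\bar V\notin\bC V$, because $g(J_1\bar V,\bar V)=0$. Hence $\theta(\bar Y)=0$ as well. By Lemma \ref{le:nij}, $I$ is integrable, and $\Omega$ has type $(1,1)$.

For each $\xi\in\fg$ the field $\xi^{1,0}$ is now holomorphic, so $\xi^{1,0}=\tau_\xi V$ with a holomorphic function $\tau_\xi$. Put $s=\theta(V)$ and $\lambda_\xi=\mu_\xi-\tau_\xi\mu_{\xi_1}$. We have $\theta(\xi)=\tau_\xi s$ and $\sigma(\cdot,\xi)=\tau_\xi\sigma(\cdot,\xi_1)$. Subtracting $\tau_\xi$ times \eqref{eq:s} for $\xi_1$ from \eqref{eq:s} for $\xi$ gives
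\begin{equation}\label{eq:key}
s\,d\tau_\xi=2i\lambda_\xi\,\theta\qquad(\xi\in\fg).
\end{equation}
Write $\tau$ and $\lambda$ for the functions belonging to $\xi_2$, so that $\operatorname{Im}\tau\neq0$. Since $\xi_2-\tau\xi_1=(\bar\tau-\tau)\bar V$, equation \eqref{eq:mu} gives
\begin{equation}\label{eq:dl}
d\lambda=\tfrac12(\bar\tau-\tau)\,\Omega(\cdot,\bar V)-\mu_{\xi_1}d\tau .
\end{equation}
It suffices to prove $\theta|_\cH=0$ on a dense set, so three cases have to be considered.

Suppose that $\lambda$ vanishes on an open set. There the real functions $\mu_{\xi_1},\mu_{\xi_2}$ vanish, so $\Omega(\cdot,\bar V)=0$. This means $\nu\varphi_3(\cdot,\bar V)=\frac i2\bar s\,\theta$. Evaluating on $V$ gives $s\neq0$, and evaluating on $\cH$ then gives $\theta|_\cH=0$.

At a point where $\lambda\neq0$ and $s=0$, equation \eqref{eq:key} gives $\theta=0$.

Finally, consider the open set where $\lambda\ne0$ and $s\neq0$. Evaluating \eqref{eq:key} on $V$ gives $2i\lambda=V\tau$. As $[\xi_1,\xi_2]^{1,0}=[V,\tau V]=(V\tau)V$, we obtain
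\[
2i\lambda=\tau_{[\xi_1,\xi_2]} .
\]
Let $Y\in T^{1,0}N$ satisfy $\theta(Y)=0$. By \eqref{eq:key}, $Y$ annihilates every $\tau_\xi$, and in particular $\tau$ and $\lambda$. Then \eqref{eq:dl} gives $0=\Omega(Y,\bar V)=\nu\varphi_3(Y,\bar V)$, that is, $Y\in\cH^{1,0}$. So the hyperplane $\ker\theta\cap T^{1,0}N$ is contained in the hyperplane $\cH^{1,0}$, and the two coincide.

In all cases $\theta|_\cH=0$, and Theorem \ref{th:crit} completes the proof. \qed

This proves Theorem \ref{th:A}. The next statement is the theorem of \cite{CLST} without the condition on $P_1P_2$.

\begin{Cor}\label{cor:two}
Let $(N,I)$ be an almost complex submanifold. Let $\xi_1,\xi_2$ be Killing fields which, along $N$, are tangent to $N$, commute and satisfy $\xi_2=I\xi_1\neq0$. Then $I$ is integrable and $M'$ is K\"ahler. If $\dim N>2$, then $\theta$ has type $(1,0)$.
\end{Cor}

\pf The element $\cL_{\xi_i}I$ of $Q$ annihilates $\xi_1$, so it is zero. Theorem \ref{th:curves} therefore applies to the Lie algebra generated by $\xi_1,\xi_2$. By \eqref{eq:basic}, the $(0,1)$-field $\xi_1+i\xi_2$ commutes with all basic sections of $\cH^{0,1}$. If $\cH\neq0$, equation \eqref{eq:nij} shows that $\theta$ vanishes on $T^{0,1}N$, and Lemma \ref{le:nij} gives integrability. If $\cH=0$, integrability is trivial. \qed

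\noindent{\bf Remark:} An admissible triple satisfies these assumptions with $I=P_1P_2/f$. In that case $P_1$ and $P_2$ are orthogonal to $I$.

\section{The case of two Killing fields}

If $[\xi_1,\xi_2]=0$ on $M$, and $\xi_2=I\xi_1$ at a point $p$ for some $I\in Z_p$, then \eqref{eq:equiv} gives
\begin{equation}\label{eq:comm}
[P_1,P_2]=-\frac\nu2|\xi_1|^2I\qquad\text{at }p.
\end{equation}
In particular, $P_1$ and $P_2$ are orthogonal to $I$ if $\xi_1(p)\neq0$.

\begin{Prop}\label{pr:pot}
In the situation of Corollary \ref{cor:two} let $\dim N>2$. Suppose that the triple is admissible, or that $[\xi_1,\xi_2]=0$ on $M$. Then along $N$
\begin{equation}\label{eq:norm}
P_2=IP_1,\qquad 4|P_1|^2=-\nu|\xi_1|^2 .
\end{equation}
In particular, the triple is admissible in both cases, and $\nu<0$. The function
\[
K=|\nu|^{-1}\log|\xi_1|
\]
descends to a real-analytic potential on $M'$ with $|dK|^2\le1/|\nu|$.
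\end{Prop}

\pf In both cases $\mu_{\xi_1}=\mu_{\xi_2}=0$. As $\theta$ has type $(1,0)$, we have $\theta(\xi_2)=i\theta(\xi_1)$. By \eqref{eq:P} this means $P_2=IP_1$. By \eqref{eq:mu}, $\Omega(\cdot,\xi_i)=0$, and the equation $\Omega(\xi_1,\xi_2)=0$ reads $-\nu|\xi_1|^2=|\theta(\xi_1)|^2=4|P_1|^2$. Also $P_1P_2=|P_1|^2I$, so the triple is admissible.

Rescale $g$ so that $\nu=-1$. Along $N$ choose $J_i=-P_i/|P_i|$ for $i=1,2$, so that $\theta(\xi_1)=-|\xi_1|$. Put
\[
e_0=-J_1\xi_1/|\xi_1|,\qquad e_\alpha=J_\alpha e_0,\qquad e^a=g(e_a,\cdot)|_{TN}.
\]
Then $\xi_i=|\xi_1|e_i$ for $i=1,2$. Equation \eqref{eq:s} for $\xi_1$ becomes $dK+i\omega_3=-(e^0+ie^3)$. The equation $\Omega(\cdot,\xi_1)=0$ gives $\omega_2=-e^2$, and then $\omega_1=\omega_2\circ I=-e^1$. Thus on $N$
\begin{equation}\label{eq:coframe}
dK=-e^0,\qquad\omega_\alpha=-e^\alpha\quad(\alpha=1,2,3).
\end{equation}
Hence $dK$ vanishes on $\cD$ and has length at most one. Moreover $d^cK=e^0\circ I=\omega_3$, so
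\[
dd^cK=\Omega=g(I\cdot,\cdot)-e^1\wedge e^2 .
\]
This is the pull-back of $h(J\cdot,\cdot)$ under the holomorphic submersion to $M'$.

Finally, $g$ is Einstein. So $g$, its Killing fields and the projection $Z\to M$ are real-analytic. Since $I:N\to Z$ is holomorphic, $K$ is real-analytic in holomorphic coordinates. \qed

For Killing fields $\xi_1,\xi_2$ which commute on $M$, we define
\[
\hat\cV=\{\,I\in Z_p\mid p\in M,\ \xi_2(p)=I\xi_1(p)\neq0,\ P_2(p)=IP_1(p)\,\},
\]
and we let $\cV$ be its image in $M$. The \emph{strata} of a complex analytic set are the components of its regular locus, those of the regular locus of its singular locus, and so on.

\begin{Th}\label{th:locus}
The set $\hat\cV$ is the part of the zero set of the real holomorphic vector field $\hat\xi_2-\cJ\hat\xi_1$ on which $\hat\xi_1\neq0$, and it is a union of connected components of this zero set. It projects injectively onto the closed set $\cV$. Every stratum projects onto an admissible submanifold, and every admissible submanifold of dimension greater than two lies in $\cV$.
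\end{Th}

\pf Let $P^\perp$ denote the component of $P\in Q_p$ orthogonal to $I\in Z_p$. Since $[P,I]=-2IP^\perp$, the field $\hat\xi_2-\cJ\hat\xi_1$ vanishes at $I$ if and only if $\xi_2=I\xi_1$ and $P_2^\perp=IP_1^\perp$. At such a point the $I$-component of \eqref{eq:comm} is $4|P_1^\perp|^2=-\nu|\xi_1|^2$. So $\hat\xi_1\neq0$ is equivalent to $\xi_1\neq0$, and in that case $P_i=P_i^\perp$. This proves the first claim and shows that \eqref{eq:norm} holds on $\cV$.

By \eqref{eq:dP} and \eqref{eq:norm}, at points of $\cV$ we have
\[
|\nabla_XP_1|\le\tfrac12|\nu|\,|\xi_1|\,|X|=|\nu|^{1/2}|P_1|\,|X|\qquad(X\in TM).
\]
Consider a piecewise $C^1$ path in the zero set which starts in $\hat\cV$. As long as it stays in $\hat\cV$, the derivative of $\log|P_1|$ along it is bounded. So $|\xi_1|$ stays away from zero, and the path cannot leave $\hat\cV$. Any two points of a connected analytic set can be joined by such a path. Hence $\hat\cV$ is a union of components, and it is a closed analytic subset of $Z$. As $Z\to M$ is proper, $\cV$ is closed.

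By \eqref{eq:comm}, $\hat\cV$ lies in the graph of the section $[P_1,P_2]/|[P_1,P_2]|$ of $Z$, which is smooth near $\cV$. So the projection is injective on $\hat\cV$ and embeds each stratum as an almost complex submanifold $(N,I)$. The flows of $\hat\xi_1,\hat\xi_2$ preserve $\hat\cV$, and hence its strata. Since $P_1P_2=|P_1|^2I$, the triple $(N,\xi_1,\xi_2)$ is admissible. The last claim follows from \eqref{eq:norm}. \qed

\noindent{\bf Remark:} If $M$ is complete and $\cV$ is smooth, then $\cV$ is complete because it is closed. The same is then true of its quotient by a free and proper action.

\section{Examples and the converse}

\subsection{Larger groups}

Let $M=M_{\rm sk}\times G$ be in the image of the c-map, with the frame $(J_\alpha)$ of \cite[Section 3.2]{CLST}. The solvable group $G$ has dimension $2n+2$ and preserves the metric and the frame. The two factors are orthogonal and $J_3$-invariant, and $\omega_1,\omega_2$ vanish on $TM_{\rm sk}$. So Theorem \ref{th:crit} applies to $N=M$, and exhibits the special K\"ahler base as a quotient by a non-Abelian group.

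Corollary \ref{cor:rank} covers examples whose orbits are not complex. Let $N_0$ be admissible for commuting fields $\xi_1,\xi_2$, with $\dim N_0>2$. Let $H$ be a group of isometries preserving $N_0,\xi_1,\xi_2$, and let $N\subset N_0$ be the zero set of the $\mu_\eta$, $\eta\in\mathrm{Lie}\,H$. Suppose that $A\times H$ acts freely and properly on $N$. By \eqref{eq:mu}, $N/(A\times H)$ is then the usual K\"ahler reduction of $N_0/A$ by $H$.

\subsection{Bundles over hyper-K\"ahler manifolds}

Let $(B,g_B,J_\alpha)$ be a hyper-K\"ahler manifold of dimension $4n-4$, and suppose that $g_B(\cdot,J_\alpha\cdot)=d\beta_\alpha$ for one-forms $\beta_\alpha$. On $M_B=\bR_{>0}\times\bR^3\times B$, with coordinates $(\rho,t_1,t_2,t_3)$ on the first two factors, put $\eta_\alpha=dt_\alpha+\beta_\alpha$ and
\begin{equation}\label{eq:model}
g=\frac{d\rho^2+\eta_1^2+\eta_2^2+\eta_3^2}{\rho^2}+\frac{g_B}{\rho}.
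\end{equation}
Lift $J_\alpha$ to the common kernel of $d\rho,\eta_1,\eta_2,\eta_3$. Extend it by $J_\alpha e_0=e_\alpha$ and $J_\alpha e_\beta=e_\gamma$, where $e_0=\rho\,\partial_\rho$ and $e_\alpha=\rho\,\partial_{t_\alpha}$. By \cite[Theorem 1.1]{Fo}, written here in a different normalisation, this is a quaternionic K\"ahler structure with $\nu=-1$. The equations \eqref{eq:str} hold with $\omega_\alpha=-\eta_\alpha/\rho$.

The Killing fields $\xi_i=\partial_{t_i}$, $i=1,2$, commute and satisfy $J_3\xi_1=\xi_2$. By Proposition \ref{pr:pot}, $N=M_B$ is admissible. The quotient is
\begin{equation}\label{eq:quot}
M_B'=\bR_{>0}\times\bR\times B,\qquad h_B=\frac{d\rho^2+\eta_3^2}{\rho^2}+\frac{g_B}{\rho}.
\end{equation}
Its $(1,0)$-forms are spanned by $d\rho+i\eta_3$ and the $(1,0)$-forms of $(B,J_3)$. The metric $h_B$ is K\"ahler--Einstein \cite{Fo}. The potential $K=-\log\rho$ has $|dK|=1$, so the bound of Proposition \ref{pr:pot} is attained.

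\begin{Th}\label{th:max}
Let $(N,\xi_1,\xi_2)$ be admissible with $\dim M'=4n-2$. After rescaling $g$, every point of $N$ has a neighbourhood in $M$ isometric to an open subset of some $M_B$, with $\xi_i=\partial_{t_i}$. In particular, $M'$ is K\"ahler--Einstein. For all other admissible triples $\dim M'\le4n-4$.
\end{Th}

\pf The last statement holds because $N$ has even dimension. If $\dim M'=4n-2$, then $N$ is open. Normalise $\nu=-1$ and use the notation of \eqref{eq:coframe}. Put $\rho=e^{-K}$ and $\eta_\alpha=\rho e^\alpha$, so that $e^0=d\rho/\rho$. By \eqref{eq:str} and \eqref{eq:coframe},
\[
d\eta_\alpha=\rho\,\bigl(\varphi_\alpha+e^0\wedge e^\alpha+e^\beta\wedge e^\gamma\bigr).
\]
This closed form has kernel $\cE=\mathrm{span}(e_0,\dots,e_3)$ and equals $\rho\varphi_\alpha$ on $\cE^\perp$. So $\cE$ is integrable, and the three forms descend to a local leaf space $B$.

The three forms determine the endomorphisms $J_\alpha|_{\cE^\perp}$ and the metric $\rho g|_{\cE^\perp}$ algebraically, so these descend too. We obtain an almost hyper-Hermitian structure on $B$ with closed fundamental forms. It is hyper-K\"ahler by \cite[Lemma 6.8]{Hi}.

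Choose local primitives $\beta_\alpha$ on $B$ and write the closed forms $\eta_\alpha-\beta_\alpha$ as $dt_\alpha$. Then $\rho,t_1,t_2,t_3$ and coordinates on $B$ form a chart in which $g$ is given by \eqref{eq:model}, and $\xi_i=e_i/\rho=\partial_{t_i}$. \qed

Together with Theorem \ref{th:locus}, this proves Theorem \ref{th:B}.

\subsection{K\"ahler manifolds with a potential of bounded gradient}

We use the following theorem of Feix and Kaledin \cite{Fe,Ka}. For every real-analytic K\"ahler manifold $Y$ there is a hyper-K\"ahler structure on a neighbourhood of the zero section in $T^*Y$. The zero section is a $J_3$-holomorphic isometric embedding of $Y$, and the fundamental forms of $J_1$ and $J_2$ are constant multiples of the real and imaginary parts of the canonical symplectic form.

\begin{Th}\label{th:global}
Let $(Y,h,J)$ be a real-analytic K\"ahler manifold of complex dimension $m\ge1$, and let $\nu<0$. If $Y$ has a global potential $K$ with $|dK|^2<1/|\nu|$ everywhere, then $Y$ is isomorphic to an admissible quotient $N/\bR^2$, where $M$ has dimension $4m+4$ and reduced scalar curvature $\nu$.
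\end{Th}

\pf By scaling we may assume $\nu=-1$. Put $r=e^{-K}$ and
\[
h_0=r\,\bigl(h-dK^2-(d^cK)^2\bigr).
\]
The forms $dK$ and $d^cK$ are orthogonal and have the same length, which is less than one. So $h_0$ is positive definite. It satisfies $h_0(\cdot,J\cdot)=dd^cr$, and $K$ is real-analytic because $dd^cK$ is. Thus $h_0$ is a real-analytic K\"ahler metric.

Let $B\subset T^*Y$ be a Feix--Kaledin neighbourhood for $h_0$ which deformation retracts onto $Y$. Its three fundamental forms are exact, the third one because its restriction $dd^cr$ to $Y$ is exact. Choose primitives $\beta_\alpha$. After adding to $\beta_3$ the pull-back of a closed form on $Y$, we may assume $\beta_3|_Y=d^cr$. Now consider the embedding
\[
\iota:Y\to M_B',\qquad y\mapsto(r(y),0,y).
\]
It is holomorphic, because $\iota^*(d\rho+i\eta_3)=dr+i\,d^cr$ has type $(1,0)$. By \eqref{eq:quot} it is also isometric:
\[
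\iota^*h_B=\frac{dr^2+(d^cr)^2}{r^2}+\frac{h_0}{r}=h .
\]
The preimage $N\cong\bR^2\times Y$ of $\iota(Y)$ in $M_B$ is $J_3$-invariant and tangent to $\xi_1,\xi_2$. So it is admissible. The group $\bR^2$ acts freely and properly on it, with quotient $Y$. \qed

A potential with bounded gradient satisfies the hypothesis when $|\nu|$ is small. Hence Theorem \ref{th:global} and Proposition \ref{pr:pot} prove the global statements of Theorem \ref{th:C}.

\medskip
\noindent{\bf Remark:} No compact K\"ahler manifold of positive dimension is an admissible quotient. Neither is flat $\bC^m$, as one sees by integrating $\Delta K$ over large balls. On the other hand, every relatively compact domain in a real-analytic K\"ahler manifold with a global potential is one.

\subsection{Prescribing the whole set $\cV$}\label{sec:local}

The submanifold $N$ just constructed is much smaller than $\cV=M_B$. We now show that, locally, all the superfluous directions can be removed.

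We use LeBrun's theorem \cite[Theorem 1.3]{Le}. Consider a complex contact manifold of dimension $2n+1\ge5$ with a fixed-point-free antiholomorphic involution preserving the contact distribution. Let $C$ be an invariant smooth rational curve which is transverse to this distribution and has normal bundle $\mathcal O(1)^{\oplus2n}$. Then the invariant curves near $C$ form a pseudo-Riemannian quaternionic K\"ahler manifold of nonzero scalar curvature, whose twistor space is a neighbourhood of $C$. The metric is canonical up to a constant factor. Its value at the point $C$ is built from the involution and the Levi form of the contact distribution along $C$.

\begin{Th}\label{th:local}
Let $Y$ be a real-analytic K\"ahler manifold of complex dimension $m\ge1$, let $y\in Y$ and let $\nu<0$. There is a quaternionic K\"ahler manifold of dimension $4m+4$ and reduced scalar curvature $\nu$, with two commuting Killing fields, such that $\cV$ is smooth and has a local leaf space isomorphic to a neighbourhood of $y$.
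\end{Th}

\pf We may assume $\nu=-1$, and we put $n=m+1$. Choose coordinates $z$ centred at $y$ and a potential $K=|z|^2+O(|z|^3)$. Write $e^{-K}=k(z,\bar z)$, where $k(z,\tilde z)=1-z\cdot\tilde z+O(3)$ is holomorphic. For a vector $v$ we abbreviate $v^2=\sum v_a^2$.

\medskip
\emph{The generating function.} Let $q=(w,z)$ and $\tilde q=(\tilde w,\tilde z)$ lie near $0\in\bC\times\bC^m$, let $\frac12\le|\zeta|\le2$, and let $\epsilon$ be a small real number. Consider the Hamilton--Jacobi system
\begin{equation}\label{eq:HJ}
F_w=\sqrt{1-\epsilon(\zeta^{-2}w^2+F_z^2)},\qquad
F_{\tilde w}=\sqrt{1-\epsilon(\zeta^{2}\tilde w^2+F_{\tilde z}^2)},\qquad
F|_{w=\tilde w=0}=k .
\end{equation}
The two Hamiltonians involve disjoint sets of canonical variables, so they Poisson commute. The method of characteristics gives a unique solution $F(\zeta,q,\tilde q)$, holomorphic also in $\zeta$ and $\epsilon$. For $\epsilon=0$ it is $w+\tilde w+k$. Define
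\[
u=\frac\zeta2(F-\zeta F_\zeta),\qquad p=\zeta F_q,\qquad
\tilde u=-\frac1{2\zeta}(F+\zeta F_\zeta),\qquad\tilde p=-\frac1\zeta F_{\tilde q}.
\]
Both $(u,q,p)$ and $(\tilde u,\tilde q,\tilde p)$ are coordinate systems near the annulus $q=\tilde q=0$. This is immediate for $\epsilon=0$ and persists for small $\epsilon$. Put
\begin{align*}
\vartheta&=du-p\cdot dq,& W&=p_w^2+\epsilon(w^2+p_z^2),\\
\tilde\vartheta&=d\tilde u-\tilde p\cdot d\tilde q,&\tilde W&=\tilde p_w^2+\epsilon(\tilde w^2+\tilde p_z^2).
\end{align*}
Differentiating $u-\zeta^2\tilde u=\zeta F$ and using \eqref{eq:HJ}, we find
\begin{equation}\label{eq:glue}
\vartheta=\zeta^2\tilde\vartheta,\qquad W=\zeta^2,\qquad\tilde W=\zeta^{-2}.
\end{equation}

\emph{The twistor space.} On $w=\tilde w=0$ we have $F=k$, and $F_q,F_{\tilde q}$ are independent of $\zeta$. Consider the curve $q=(0,z)$, $\tilde q=(0,\bar z)$, parametrised by $\zeta$. Along it, $u$ and $p$ are constant multiples of $\zeta$, while $\tilde u$ and $\tilde p$ are constant multiples of $\zeta^{-1}$. So it extends to a disc $|\zeta|<2$ in the first coordinate system and to a disc $|\zeta|>\frac12$ in the second.

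Glue thin neighbourhoods $U$ and $\tilde U$ of the two discs belonging to $z=0$. By \eqref{eq:glue} we obtain a complex contact manifold $Z_\epsilon$. For small $z$ it contains rational curves $C_z$, with
\begin{equation}\label{eq:line}
\vartheta|_{C_z}=\tfrac12k(z,\bar z)\,d\zeta .
\end{equation}
They are transverse to the contact distribution.

Let $\kappa(\zeta,q,\tilde q)=(-1/\bar\zeta,\bar{\tilde q},\bar q)$. Uniqueness in \eqref{eq:HJ} gives $F\circ\kappa=\bar F$. It follows that $\kappa$ exchanges $(u,q,p)$ with the complex conjugate of $(\tilde u,\tilde q,\tilde p)$. So it extends to a fixed-point-free antiholomorphic involution of $Z_\epsilon$ which preserves the contact distribution. On each $C_z$ it acts by $\zeta\mapsto-1/\bar\zeta$.

The normal bundle of $C_0$, with the Levi form and the involution along $C_0$, depends only on the 2-jet of $F$ along $q=\tilde q=0$. For $\epsilon=0$ this is the 2-jet of $1+w+\tilde w-z\cdot\tilde z$. For this particular function put $x=(1,w,z)$ and $\tilde x=\zeta(1,\tilde w,\tilde z)$. Then $\zeta F=H(x,\tilde x)$ is the bilinear form associated with a Hermitian form of signature $(1,n)$, and
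\[
\vartheta=\tfrac12\bigl(H(x,d\tilde x)-H(dx,\tilde x)\bigr),\qquad
\kappa[x:\tilde x]=[\bar{\tilde x}:-\bar x].
\]
This is the twistor space of quaternionic hyperbolic space in $\bC P^{2n+1}$. The curve $C_0$ is one of its twistor lines, because $H$ is positive on $(1,0,0)$. So for $\epsilon=0$ the normal bundle is $\mathcal O(1)^{\oplus2n}$ and the metric at $C_0$ is definite. Both conditions are open.

Fix a small $\epsilon\neq0$. By LeBrun's theorem, a neighbourhood of $C_0$ in $Z_\epsilon$ is the twistor space of a Riemannian quaternionic K\"ahler manifold $M$, and the $C_z$ are twistor lines.

\medskip
\emph{The Killing fields.} A holomorphic contact field is determined by its value under the contact form, and this value is an arbitrary section of the contact line bundle. By \eqref{eq:glue} there are global contact fields $\Xi,\tilde\Xi$ with
\[
\vartheta(\Xi)=1,\quad\tilde\vartheta(\Xi)=\tilde W,\qquad
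\vartheta(\tilde\Xi)=W,\quad\tilde\vartheta(\tilde\Xi)=1 .
\]
On $U$ they are
\[
\Xi=\partial_u,\qquad\tilde\Xi=W_q\cdot\partial_p-W_p\cdot\partial_q+(W-p\cdot W_p)\,\partial_u .
\]
They commute, and $\kappa$ exchanges them. Hence there are commuting Killing fields $\xi_1,\xi_2$ on $M$ with $\hat\xi_1^{1,0}=\Xi+\tilde\Xi$ and $\hat\xi_2^{1,0}=i(\Xi-\tilde\Xi)$.

The field $\hat\xi_2-\cJ\hat\xi_1$ has $(1,0)$-part $-2i\tilde\Xi$, which does not vanish on $\tilde U$. Since $\epsilon\neq0$, its zero set in $U$ is $\{w=0,\ p=0\}$, and there $\hat\xi_1^{1,0}=\partial_u\neq0$. By Theorem \ref{th:locus} this set is $\hat\cV$. It is smooth, with coordinates $(u,z)$, and $z$ is a holomorphic coordinate on the leaf space. By Proposition \ref{pr:pot} the scalar curvature is negative, and we normalise it to $\nu=-1$.

\medskip
\emph{The metric of the quotient.} By Proposition \ref{pr:pot}, $\log|P_1|$ is a potential. We evaluate it at the point of $\hat\cV$ with coordinates $(0,z)$, which is the point $\zeta=0$ of $C_z$. By \eqref{eq:line}, the vertical part of $\partial_u$ there is $2k^{-1}\partial_\zeta$.

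The round metric of the fibre $C_z$ is $4|d\zeta|^2/(1+|\zeta|^2)^2$, since this is the only conformal metric of curvature one which is invariant under $\kappa$. In this metric the vertical part of $\hat\xi_1$ has length $|[P_1,I]|=2|P_1|$. Therefore $|P_1|$ is a constant multiple of $1/k(z,\bar z)=e^K$. So $K$ is a potential of the quotient. \qed

This completes the proof of Theorem \ref{th:C}.

\section{Relation to partial supersymmetry breaking}

In $\cN=2$ supergravity the hypermultiplet scalars take values in a quaternionic K\"ahler manifold of negative scalar curvature. Breaking to $\cN=1$ requires the gauging of two commuting isometries. Up to conventions, the conditions imposed on them in \cite[Section 2.2.2]{LST} are the equations $\xi_2=I\xi_1$ and $P_2=IP_1$ which define $\cV$. Theorem \ref{th:locus} therefore identifies this locus, for every target, with components of the zero set of a single holomorphic vector field on the twistor space. Theorem \ref{th:max} lists the targets for which only the two Goldstone bosons are lost from the hypermultiplet sector.

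Theorem \ref{th:local} shows that, apart from real-analyticity, the $\cN=2$ origin puts no local restriction on the K\"ahler metric of the remaining hypermultiplet scalars. There is a global restriction, given by Proposition \ref{pr:pot}: the metric has a globally defined potential whose gradient is bounded in terms of the scalar curvature. In particular, the quotient contains no compact complex submanifold of positive dimension. These statements concern the hypermultiplet geometry only, and we have not considered the conditions in the vector multiplet sector.

\end{document}
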